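\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{xlem}{Lemma}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cl}{\mathrm{Cl}}

\begin{document}

\baselineskip=17pt

\title{Infinitely many function fields with ideal class number one and unit rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using twists of supersingular curves we prove that, over every finite field, infinitely many function fields have a ring of $S$-integers which is principal and has unit rank one. In unit rank zero there are only finitely many. We also construct real quadratic function fields of ideal class number one in every genus, and in each characteristic we find such fields of arbitrarily large genus $g$ with at most $g^{6+\varepsilon}$ constants.
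\end{abstract}

\subsection*{Introduction}

Let $K$ be a function field of genus $g$ with full constant field $\F_q$, where $q=p^f$. Write $\Cl(K)$ for its group of divisor classes of degree zero and $h$ for the order of this group. For a finite nonempty set $S$ of places, let $\OO_S$ be the ring of functions with no poles outside $S$. Its unit group has rank $|S|-1$.

In \cite{lemaqu} the fields with $h=1$ and $g>0$ are listed. One field of genus $4$ was missed there and found in \cite{st}, and the resulting list of eight fields is complete \cite{mest, shsh}. So only finitely many function fields of positive genus have a principal ring $\OO_S$ of unit rank zero. This corresponds to Gauss's class number one problem for imaginary quadratic fields.

Gauss's other problem asks whether class number one occurs infinitely often once there is a unit of infinite order. A quadratic extension of $\F_q(t)$ is called \emph{real} if the infinite place splits, and here \emph{imaginary} if it ramifies. Its \emph{ideal class number} is the class number of the integral closure of $\F_q[t]$. The Gauss conjecture for function fields predicts, for each fixed $q$, infinitely many real quadratic fields of ideal class number one. It is open.

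Schmidt \cite{sch} found infinitely many such fields by letting $q$ vary; as far as we know, all previous infinite families have bounded genus. For certain fixed squares $q$, Lachaud and Vl\u{a}du\c{t} \cite{lavl} found infinitely many Galois extensions of $\F_q(t)$ with ideal class number one, but their unit rank is unbounded. For every $q$, Aubry and Blache \cite{aubl} found infinitely many real quadratic fields whose zeta function has a separable numerator, a necessary condition pointed out by Angl\`es.

Any $\OO_S$ becomes principal when $S$ is enlarged enough. The difficulty is to keep both $q$ and $|S|$ fixed, since the class group must then be controlled at all primes at once. Our main result does this for every $q$ and with the least possible $|S|$. Below, $C$ is a suitable absolute constant.

\begin{thm}\label{main}
For every $q$ there are function fields $K/\F_q$ of arbitrarily large genus $g$ with the following properties.
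\begin{enumerate}
\item[(i)] $K$ is an imaginary quadratic extension of $\F_q(x)$ and $\Cl(K)$ is cyclic.
\item[(ii)] There is a set $S=\{\infty,P\}$ of two places, with $\deg\infty=1$ and $\deg P\leq 6\log_q g+C$, such that $\OO_S$ is a principal ideal domain.
\item[(iii)] There is $t\in K$ such that $K/\F_q(t)$ is separable of degree at most $12\log_q g+C$, has three infinite places, and has ideal class number one.
\end{enumerate}
\end{thm}

Over $\mathbb{Q}$, it is not known whether infinitely many quadratic fields have a cyclic class group. If the constant field may grow like a power of the genus, we obtain real quadratic fields.

\begin{thm}\label{real}
Let $g\geq 1$, and let $r$ be a prime power with $r\equiv -1 \pmod{2g+1}$ and $r\geq Cg^3(\log r)^2$. Then there is a real quadratic function field of genus $g$ over $\F_{r^2}$ with ideal class number one. In particular:
\begin{enumerate}
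\item[(i)] every genus $g\geq 1$ occurs for infinitely many real quadratic function fields of ideal class number one;
\item[(ii)] for every prime $p$ and every $\varepsilon>0$ there are such fields of characteristic $p$ with $g$ arbitrarily large and $q\leq g^{6+\varepsilon}$.
\end{enumerate}
\end{thm}

We do not prove the Gauss conjecture itself. It needs degree $2$ in Theorem \ref{main}(iii), or bounded $q$ in Theorem \ref{real}(ii).

The idea is to take a hyperelliptic curve with many automorphisms and to choose its model over $\F_q$ so that Frobenius has at most one fixed line in each $\ell$-torsion group. The class group is then cyclic, and a sieve finds a generator of small degree.

Several ingredients come from elsewhere. The additive polynomials that we use go back to Ore \cite{ore}, and Frobenius modules of this kind also govern the Weil descent of \cite{ghs}. The curves in characteristic two belong to the family of van der Geer and van der Vlugt \cite{gv}. The combination of Weil's bound with Iwaniec's sieve is due to Shoup \cite{sho}, who applied it to primitive roots. For character sums and generators of class groups of curves see \cite{kosh, kos}. For notation and basic facts the reader can consult \cite{ro}.

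\subsection*{The cyclic class groups}

Let $X$ be the smooth projective curve of $K$, let $J$ be its Jacobian, and let $F$ be the $q$-th power Frobenius. Then $\Cl(K)=J(\F_q)$. For a prime $\ell\neq p$, the characteristic polynomial of $F$ on the Tate module $T_\ell J$ has constant term $q^g$ and takes the value $h$ at $1$. We use three standard facts.

\begin{enumerate}
\item[(a)] $\Cl(K)$ is cyclic if and only if, for every prime $\ell\mid h$, the subspace of $J[\ell]$ fixed by $F$ has dimension at most one. This can be checked on $J[\ell]\otimes\overline{\F}_\ell$.
\item[(b)] A finite group $\Gamma$ of automorphisms of $X$ over $\overline{\F}_q$ acts on $T_\ell J\otimes\mathbb{Q}_\ell$ with a rational-valued character. The dimension of the invariants is twice the genus of $X/\Gamma$.
\item[(c)] If $\sigma$ is such an automorphism, then $F\sigma F^{-1}$ is the automorphism obtained by raising the coefficients of $\sigma$ to the $q$-th power.
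\end{enumerate}

Each curve below is a double cover of the $x$-line ramified at infinity. We denote by $\infty$ its rational point at infinity and by $\iota$ the covering involution, which acts as $-1$ on $J$.

\begin{prop}\label{odd}
Let $p$ be odd and $k\geq 1$. There is an imaginary quadratic field $K/\F_q$ of genus $g=(p^k-1)/2$ with $\Cl(K)$ cyclic of order $q^g+1$.
\end{prop}

\begin{proof}
Let $\sum a_iT^i\in\F_p[T]$ be the minimal polynomial of a generator $\gamma$ of $\F_{p^k}^*$. The polynomial $\sum a_ix^{q^i}$ is separable, so it has a nonzero root $v_0$. The $\F_p$-span $V$ of $v_0,v_0^q,v_0^{q^2},\dots$ is isomorphic to $\F_{p^k}$, with $v\mapsto v^q$ corresponding to multiplication by $\gamma$. Hence Frobenius permutes the $p^k-1$ nontrivial characters of $V$ in a single cycle. Put
\[
L(x)=\prod_{v\in V}(x-v)\in\F_q[x],\qquad X:\ y^2=L(x).
\]
Then $2g=p^k-1$. Since $L$ is additive, $V$ acts on $X$ by $(x,y)\mapsto(x+v,y)$.

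Let $W$ be a subgroup of $V$ and $u=\prod_{w\in W}(x-w)$. Then $L$ is a separable polynomial in $u$ of degree $[V:W]$, so $X/W$ has genus $([V:W]-1)/2$. We apply (b). For $W=V$ we see that the trivial character does not occur in $T_\ell J$. For $W$ of index $p$ we see that the $p-1$ characters with kernel $W$ have total multiplicity $p-1$. They are conjugate over $\mathbb{Q}$, so each occurs once.

Thus, for every $\ell\neq p$, the module $T_\ell J\otimes\Z_\ell[\mu_p]$ is a direct sum of $2g$ lines, one for each nontrivial character of $V$. By (c), $F$ permutes these lines in a single cycle. Its characteristic polynomial is therefore $T^{2g}+q^g$, and $h=q^g+1$ is prime to $p$. The decomposition persists in $J[\ell]\otimes\overline{\F}_\ell$, where a vector fixed by $F$ is determined by its component on one line. Now apply (a).
\end{proof}

In characteristic two the group of automorphisms that we use is not abelian. We count orbits in the algebra of endomorphisms of $J[\ell]$ instead.

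\begin{prop}\label{even}
Let $q=2^f$, and let $k\geq 1$ satisfy $\gcd(2^k+1,f)=1$. There is an imaginary quadratic field $K/\F_q$ of genus $2^k$ with $\Cl(K)$ cyclic of odd order $h>1$.
\end{prop}

\begin{proof}
Put $M=2^k+1$ and $e=k+1$. Let $\zeta\in\overline{\F}_2$ have order $M$ and let $G$ be its minimal polynomial over $\F_2$. It has degree $2k$, and it is self-reciprocal because $\zeta^{-1}=\zeta^{2^k}$. The polynomial $E=(T+1)^2G$ is self-reciprocal of degree $2e$, and its middle coefficient is $E(1)=0$. So
\[
E(T)=\sum_{i=1}^{e}a_i\,(T^{e+i}+T^{e-i}),\qquad a_i\in\F_2,\quad a_e=1.
\]
Choose $b\in\F_q$ such that $b+\sum a_i$ has trace $1$ over $\F_2$, and put
\[
R(x)=bx+\sum_{i=1}^e a_ix^{2^i},\qquad X:\ y^2+y=xR(x).
\]
The right side has degree $2^e+1$, so $2g=2^e$. There is one branch point, so $J$ has $2$-rank zero by the Deuring--Shafarevich formula, and $h$ is odd. The distinct rational points $(0,0)$ and $\infty$ are not linearly equivalent, so $h>1$.

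Let $\tau$ be the squaring map of $\overline{\F}_2$ and let $V=\ker E(\tau)$, a group of order $4^e$. By \cite{gv}, Section 4 (see also \cite{itt}, Section 2), each translation $x\mapsto x+v$ with $v\in V$ lifts to an automorphism $\sigma_v$ of $X$. The automorphisms $\sigma_v$ and $\iota\sigma_v$ form an extraspecial group $H$ of order $2^{2e+1}$ with centre $\{1,\iota\}$.

Fix an odd prime $\ell$ and put $U=J[\ell]\otimes\overline{\F}_\ell$. As $H$ is extraspecial, $\overline{\F}_\ell[H]/(\iota+1)$ is a full matrix algebra of dimension $4^e$. It acts on $U$, which has dimension $2^e$. Hence the $\sigma_v$ form a basis of $\mathrm{End}(U)$. By (c),
\[
F\sigma_vF^{-1}=\pm\,\sigma_{v^q}\quad\text{on } U.
\]
If the Frobenius orbit of $v$ has length $m$, then $F^m\sigma_vF^{-m}=\pm\sigma_v$, and the sign depends only on the orbit. Call the orbit \emph{positive} if this sign is $+$. When $\sum c_v\sigma_v$ commutes with $F$, its coefficients on an orbit are determined by any one of them, and they vanish unless the orbit is positive. So the dimension of the centralizer of $F$ in $\mathrm{End}(U)$ is at most the number of positive orbits.

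We have $1\in V$ and
\[
(x+1)R(x+1)+xR(x)=\sum_{i=1}^e a_i(x^{2^i}+x)+R(1).
\]
The sum equals $B^2+B$ for some $B\in\F_2[x]$. Thus $\sigma_1(x,y)=(x+1,\,y+B(x)+c)$, where $c^2+c=R(1)$. By the choice of $b$ we have $c^q=c+1$, so $F\sigma_1F^{-1}=-\sigma_1$. Since $\sigma_{v+1}=\pm\sigma_v\sigma_1$, the map $v\mapsto v+1$ changes the sign of every orbit of odd length. Therefore exactly half of the orbits of odd length are positive.

Now $V=\F_4\oplus V_1$, where $V_1=\ker G(\tau)$ is a line over $\F_2[T]/(G)\cong\F_{4^k}$. Frobenius acts on $V_1$ as multiplication by $\zeta^f$, which has order $M$. So $V_1$ has $1+(4^k-1)/M=2^k$ orbits, all of odd length. If $f$ is even, Frobenius fixes $\F_4$, and $V$ has $4\cdot 2^k$ orbits, all of odd length. If $f$ is odd, $V$ has $2\cdot 2^k$ orbits of odd length and $2^k$ of even length. In both cases at most $2^{k+1}=\dim U$ orbits are positive.

The centralizer of an endomorphism of $U$ with more than one invariant factor has dimension greater than $\dim U$. Hence $F$ has a single invariant factor, and its eigenspaces are lines. Now apply (a).
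\end{proof}

The third family reaches every genus, but over special constant fields.

\begin{prop}\label{every}
Let $N=2g+1\geq 3$, let $r\equiv-1\pmod N$ be a power of $p$, and let $q=r^2$. There is an imaginary quadratic field $K/\F_q$ of genus $g$ with $\Cl(K)$ cyclic of odd order $1+r+\dots+r^{2g}$.
\end{prop}

\begin{proof}
Let $a$ generate $\F_q^*$. If $p=2$, let $c\in\F_q$ have trace $1$ over $\F_2$. Consider the following curves of genus $g$:
\[
\begin{array}{lll}
X_0:\ y^2=x^N+1, & X:\ y^2=a(ax^N+1) & \text{if $p$ is odd},\\[2pt]
X_0:\ y^2+y=x^N,\quad & X:\ y^2+y=ax^N+c\quad & \text{if $p=2$}.
\end{array}
\]
The curve $X_0$ is covered over $\F_q$ by the Hermitian curve. For odd $p$ use the model $u^{r+1}=w^{r+1}+1$ and $y=u^{(r+1)/2}$. For $p=2$ use $u^r+u=w^{r+1}$ and $y=u+u^2+u^4+\dots+u^{r/2}$. In both cases $x=w^{(r+1)/N}$. So the Frobenius $F_0$ of $X_0$ has the single eigenvalue $-r$.

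Choose $\alpha$ with $\alpha^N=a$. Then $\zeta=\alpha^{1-q}$ lies in $\F_q$ and has order $N$, and $\sigma(x,y)=(\zeta x,y)$ is an automorphism of $X_0$ commuting with $F_0$. For $d\mid N$ the quotient $X_0/\langle\sigma^d\rangle$ has genus $(d-1)/2$. By (b) and induction on $d$, the eigenvalues of $\sigma$ are the $N$-th roots of unity other than $1$, each occurring once.

We identify $X$ with $X_0$ over $\overline{\F}_q$. For odd $p$ use $(x,y)\mapsto(\alpha x,y/\beta)$ with $\beta^2=a$, so that $\beta^q=-\beta$. For $p=2$ use $(x,y)\mapsto(\alpha x,y+\beta)$ with $\beta^2+\beta=c$, so that $\beta^q=\beta+1$. Then $F$ becomes $\iota\sigma F_0$, whose characteristic polynomial is
\[
\frac{T^N-r^N}{T-r}.
\]
Hence $h=1+r+\dots+r^{2g}$, which is congruent to $1$ modulo $2$, $p$ and $N$. The characteristic polynomial is thus separable modulo every prime $\ell\mid h$, and (a) applies.
\end{proof}

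\subsection*{The generator}

We need Iwaniec's shifted sieve \cite{iw}, in the form given in \cite{sho}, Proposition 2.1.

\begin{xlem}
There are absolute constants $c_1,c_2>0$ with the following property. Let $\Omega$ be a finite set, let $u:\Omega\to\Z$ be a map, and let $Q$ be a product of $s\geq 1$ distinct primes. Suppose that $A,B\geq 0$ satisfy
\[
\bigl|\#\{z\in\Omega: m\mid u(z)\}-A/m\bigr|\leq B\quad\text{for all } m\mid Q.
\]
Then $u(z)$ is prime to $Q$ for at least $c_1A/(1+\log s)^2-c_2s^2B$ elements $z\in\Omega$.
\end{xlem}

\begin{prop}\label{gen}
There is an absolute constant $C_0$ such that the following holds. Let $K/\F_q$ have genus $g$, a rational place $\infty$, and a cyclic class group of order $h>1$. If $d\geq 1$ and
\begin{equation}\label{size}
q^{d/2}\geq C_0\,g^3(\log q)^2,
\end{equation}
then there is a place $P$ of degree dividing $d$ such that the class of $P-(\deg P)\infty$ generates $\Cl(K)$.
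\end{prop}

\begin{proof}
For $z\in\Omega=X(\F_{q^d})$ let $D(z)\in\Cl(K)$ be the class of
\[
z+Fz+\dots+F^{d-1}z-d\infty .
\]
If $z$ belongs to the place $P$ of degree $n$, then $n\mid d$ and $D(z)$ is $d/n$ times the class of $P-n\infty$. So it is enough to find $z$ such that $D(z)$ is a generator.

Let $\chi$ be a nontrivial character of $\Cl(K)$, extended to all divisor classes by $\chi(\infty)=1$. Its $L$-function is a polynomial of degree $2g-2$ whose inverse roots have absolute value $\sqrt q$ (see \cite{ro}, Chapter 9). Therefore
\[
\Bigl|\sum_{z\in\Omega}\chi(D(z))\Bigr|\leq(2g-2)\,q^{d/2}.
\]
Identify $\Cl(K)$ with $\Z/h\Z$ and let $u(z)\in\Z$ represent $D(z)$. Let $Q$ be the product of the $s$ primes dividing $h$. Averaging over the characters of order dividing $m$, we see that the Lemma applies with $A=|\Omega|$ and $B=2gq^{d/2}$.

We have $(s+1)!\leq h\leq(\sqrt q+1)^{2g}$. Hence $s(1+\log s)\leq c_3\,g\log q$ with $c_3$ absolute. For $C_0$ large, (\ref{size}) and the Weil bound give $A\geq q^d/2$. So the number of $z$ for which $D(z)$ is a generator is at least
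\[
\frac{q^{d/2}}{(1+\log s)^2}\Bigl(\frac{c_1}{2}\,q^{d/2}-2c_2c_3^2\,g^3(\log q)^2\Bigr).
\]
This is positive when $C_0>4c_2c_3^2/c_1$.
\end{proof}

\subsection*{The principal rings}

The ideal class group of $\OO_S$ is the group of all divisor classes of $K$ modulo the classes of the places in $S$. So if $S$ contains a rational place, then $\OO_S$ is principal exactly when the divisors of degree zero supported on $S$ generate $\Cl(K)$.

All the fields of Propositions \ref{odd}--\ref{every} have $h>2$. For these fields, the place $P$ of Proposition \ref{gen} is split over $\F_q(x)$. Indeed, the class of $P-(\deg P)\infty$ is trivial if $P$ is inert, and has order at most two if $P$ is ramified.

\begin{proof}[Proof of Theorem \ref{main}]
For odd $q$ take the fields of Proposition \ref{odd}. For even $q$ take those of Proposition \ref{even}; its hypothesis holds whenever $2^k\equiv 1$ modulo the odd part of $f$, hence for infinitely many $k$. This proves (i).

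The least $d\geq 1$ satisfying (\ref{size}) is at most $6\log_q g+O(1)$, with an absolute implied constant. Proposition \ref{gen} gives a place $P$ of degree at most $d$ such that $P-(\deg P)\infty$ generates $\Cl(K)$. This proves (ii).

Let $\pi(x)$ be the monic irreducible polynomial below $P$, and put $t=x+1/\pi(x)$. As a rational function of $x$ it has degree $1+\deg P$ and simple poles, so it is separable. Thus $K/\F_q(t)$ is separable of degree $2+2\deg P$, and its infinite places are $\infty$, $P$ and $\iota P$. The integral closure of $\F_q[t]$ is $\OO_{\{\infty,P,\iota P\}}$, which is principal by the criterion above. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Let $K$ be the field of Proposition \ref{every}. If $C\geq 4C_0$, then (\ref{size}) holds with $q=r^2$ and $d=1$. So there is a rational place $P$, lying over some $x_0\in\F_q$, such that $P-\infty$ generates $\Cl(K)$. Put $t=1/(x-x_0)$. Then $K$ is a real quadratic extension of $\F_q(t)$ with infinite places $P$ and $\iota P$. The divisor of $x-x_0$ is $P+\iota P-2\infty$, so
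\[
P-\iota P\sim 2(P-\infty).
\]
As $h$ is odd, this class also generates $\Cl(K)$, and the ideal class number is one.

For (i), let $r$ run through the large primes congruent to $-1$ modulo $2g+1$.

For (ii), choose an odd $m$ with $3<m/\varphi(m)<3+\varepsilon/3$. This is possible because the product of $\ell/(\ell-1)$ over the odd primes diverges, while its factors tend to $1$. Let $u$ be a large power of $p$, and put $r=u^m$ and $N=\Phi_{2m}(u)$, where $\Phi_{2m}$ is the cyclotomic polynomial. Then $N$ divides the odd number $(u^m+1)/(u+1)$. So we can write $N=2g+1$, and $r\equiv-1\pmod N$. As $u\to\infty$ we have $r\asymp g^{m/\varphi(m)}$. For large $u$ it follows that $r\geq Cg^3(\log r)^2$ and $q=r^2\leq g^{6+\varepsilon}$.
\end{proof}

\begin{xrem}
Adding places to $S$, we get infinitely many principal rings $\OO_S$ over $\F_q$ of each unit rank $n\geq 1$. By a theorem of Queen \cite{qu} they are all Euclidean.
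\end{xrem}

\begin{xrem}
Each field of Propositions \ref{odd} and \ref{even} has a split rational place. In Proposition \ref{odd} we have $V\cap\F_q=0$, so $L$ permutes $\F_q$ and takes the value $1$. In Proposition \ref{even} we can take $x=0$. Moving this place to infinity gives, for every fixed $q$, infinitely many real quadratic fields with cyclic ideal class group.
\end{xrem}

\begin{xrem}
In characteristic two, Theorem \ref{real}(ii) can be achieved over every large constant field $\F_{2^f}$. If $2^a$ exactly divides $k$ and a prime $\ell$ divides $2^k+1$, then $2^{a+1}$ exactly divides the order of $2$ modulo $\ell$. So each of the $\omega(f)$ prime factors of $f$ excludes at most one value of $a$, and every interval of length $2^{\omega(f)+1}=o(f)$ contains a $k$ with $\gcd(2^k+1,f)=1$. We can therefore choose such a $k=f/6-o(f)$ for which (\ref{size}) holds with $g=2^k$ and $d=1$. The class number in Proposition \ref{even} is odd, so the proof of Theorem \ref{real} gives a real quadratic field of ideal class number one and genus $q^{1/6-o(1)}$.
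\end{xrem}

\end{document}
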